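# Quantum tachyonic preheating at weak coupling: the error of the classical approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of tachyonic preheating rely on the classical approximation, whose accuracy has been judged by power counting and by comparison with truncated 2PI evolution. We bound its error against the exact quantum evolution of the lattice O(N) model at weak coupling. For every $N$ and uniformly in the volume, the error in equal-time correlators, in units of the vacuum expectation value, is at most $\lambda^{1-o(1)}$ throughout the instability and the non-linear roll-off. This power is optimal, and we compute the leading quantum correction with its coefficient. We also solve the roll-off to all orders in $1/N$, obtain the particle spectrum, and show that the particle density per component never exceeds $8\mu^3/(\sqrt3\lambda)$ at leading order in $\lambda$.

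## 1 Introduction

Inflation may end with the mass squared of a scalar field turning negative. The long-wavelength vacuum fluctuations of that field then grow exponentially, until self-interactions stop them [1]. Calculations of the defects, relics and gravitational waves made in this process usually evolve a random ensemble of initial conditions with the classical field equations. This is the classical-statistical, or truncated Wigner, approximation.

Tranberg and Ungersbäck [2], continuing [3], tested it in the O(N) model using the 2PI effective action at NLO in $1/N$. They found close agreement between quantum and classical evolution during the transition, and measured the onset of non-linearity and the maximal particle number. Later work has compared truncations [4] and derived kinetic equations for tachyonic modes [5]. In all of these the quantum dynamics is itself approximated.

Analytic support comes from the free field [6, 7] and from power counting, according to which classical evolution sums the fastest growing terms at each order [8, 9]. Corrections can be organised formally in powers of the quantum vertex [10, 11]. For finitely many degrees of freedom, wave packets have been followed to the Ehrenfest time, at which they reach macroscopic size [12–14] (see [15] for a many-body expansion). These estimates are not uniform in the number of degrees of freedom. Locality bounds for the quantum lattice $\phi^4$ model have recently been obtained [16]. To our knowledge, there is no proven error bound for the classical approximation in an extended system undergoing the transition. The difficulty is that the roll-off happens *after* the Ehrenfest time.

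We work with the exact quantum evolution and obtain three results.

1. The classical approximation has error at most $\lambda^{1-o(1)}$, in any volume, until well after the roll-off (Theorem 1).
2. In a large box, the roll-off has a closed form at every $N$. So does the leading quantum correction, which is of order $\lambda/(\ln\lambda^{-1})^{3/2}$, although the quantum vertex carries $\lambda^2$ (Theorem 2).
3. The particle spectrum has an explicit scaling form, and the particle density obeys a sharp bound at all times (Theorem 3).

Several ingredients have precedents. The spinodal time and the large-$N$ dynamics were studied in [17]. Describing a roll-off by a non-linear function of a Gaussian field goes back to work on dissipative systems [18, 19], with a rigorous version in [20]. Local energy estimates for classical lattices originate in [21], and corrected Husimi functions were used for semiclassical propagation in [22].

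Sections 2 and 3 define the model and its evolution equations. The error bound is proved in section 4, the non-linear stage is solved in section 5, and section 6 concludes. Two technical estimates are proved in the appendices.

## 2 The O(N) model on the lattice

### 2.1 The quench

We use the action of [2],

$$
S=\int d^4x\Big[\tfrac12\partial_\nu\phi\cdot\partial^\nu\phi-\tfrac12m^2(t)|\phi|^2-\frac{\lambda}{24N}|\phi|^4\Big],
$$

where $m^2$ jumps from $\mu^2$ to $-\mu^2$ at $t=0$. Space is a periodic cubic lattice of spacing $a$ and side $L$, and time is continuous. We set $\mu=1$ and $v^2=6N/\lambda$, and write $u=\phi/v$, $p=\dot\phi/v$, $z=(u,p)$. The commutator of $u_x$ and $p_x$ is then $ih$ for each component, with

$$
h=\frac{\lambda}{6Na^3}.
$$

The state obeys $ih\,\partial_t\psi=\sum_xe_x\psi$, where

$$
e_x=\tfrac12|p_x|^2+\frac1{4a^2}\sum_{x'\sim x}|u_{x'}-u_x|^2+\tfrac14(|u_x|^2-1)^2 .
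$$

Let $\hat k^2$ be the symbol of the lattice operator $-\Delta$, and put $\omega_k^2=1+\hat k^2$ and $\gamma_k^2=1-\hat k^2$. The initial state is the free vacuum. Its Wigner function $W_0$ is a Gaussian probability density with mode variances $h/2\omega_k$ and $h\omega_k/2$. A mass counterterm of order $\lambda$ changes none of the estimates: one takes $\mu$ to be the bare mass after the quench and replaces $1$ by $1+O(\lambda)$ in $\omega_k^2$.

### 2.2 Observables and time scales

An observable $A$ is a Weyl-ordered monomial in the components of $z$, supported on a set of sites $X$. Its exact expectation value at time $t$ is $\langle A\rangle_{\rm q}$. As in [2], occupation numbers are defined by

$$
n_k+\tfrac12=\sqrt{F_k\Pi_k},\qquad F_k=\frac1h\sum_xe^{-ikx}\langle u^1_0u^1_x\rangle_{\rm q},\qquad n_{\rm tot}=\frac1{L^3}\sum_kn_k ,
$$

where $\Pi_k$ is $F_k$ with $p$ in place of $u$.

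The Ehrenfest time is $T=\frac12\ln(1/h)$. We consider final times $t\le T+\sqrt T$ and define

$$
T_1=T-10\ln T,\qquad R=10\ln T+(t-T)_+,\qquad \Xi=\exp(R^{7/4}).
$$

For small $h$ we have $T\le\Xi=h^{-o(1)}$.

Throughout, $N$, $a$ and the degree of $A$ are fixed and $h$ is sufficiently small. Constants $C,c>0$ may depend on fixed quantities, but not on $h$, $L$, $t$ or the positions of the sites in $X$. We write $O(h^\infty)$ for a quantity smaller than every power of $h$.

## 3 Quantum evolution equations

### 3.1 The Wigner function and the classical approximation

In a finite box $\psi$ remains a Schwartz function, which justifies the integrations by parts below. For a quartic potential the Moyal equation terminates:

$$
\frac d{dt}\int B\,W_t=\int(\mathcal LB)\,W_t,\qquad \mathcal L=\mathcal L_{\rm cl}+h^2\mathcal V,
$$

$$
\mathcal L_{\rm cl}=\sum_x\big[p_x\cdot\partial_{u_x}+(\Delta u_x+u_x-f(u_x))\cdot\partial_{p_x}\big],\qquad
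\mathcal V=\frac14\sum_x(u_x\cdot\partial_{p_x})\,\partial_{p_x}^2 .
$$

Here $f(u)=(u\cdot u)u$. The classical approximation $\langle A\rangle_{\rm cl}$ drops the quantum vertex $\mathcal V$. It samples $W_0$, including the zero-point fluctuations of all modes, and solves $\ddot u=\Delta u+u-f(u)$.

### 3.2 A positive distribution

Since $W_t$ is not positive, pointwise bounds on a function do not bound its expectation value. We therefore convolve $W_t$ with the Wigner function of a centred pure Gaussian state with covariance $\Sigma$. The result $Q_t$ is a probability density, because its values are proportional to overlaps $|\langle\psi'|\psi\rangle|^2$. With $D=\frac12\Sigma^{ij}\partial_i\partial_j$,

$$
\int B\,Q_t=\int(e^DB)\,W_t,\qquad \frac d{dt}\int B\,Q_t=\int(\mathcal KB)\,Q_t . \tag{3.1}
$$

The differential operator $\mathcal K$ is $\mathcal L$ with $z$ replaced by $z-\Sigma\partial$, as follows from $ze^D=e^D(z-\Sigma\partial)$.

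The usual choice $\Sigma=h/2$ adds noise as large as the vacuum fluctuations that seed the transition. We instead put most of the noise in the decaying modes. Let $\Gamma$ be a Fourier multiplier, smooth and real as a function of $\hat k^2$, equal to $\gamma_k$ for $\hat k^2\le\frac12$ and to zero for $\hat k^2\ge\frac34$. Its kernel is summable uniformly in $L$. We smooth with the state proportional to

$$
\exp\Big[-\frac{|u|^2}{4h^{7/8}}-\frac{i}{2h}u\cdot\Gamma u\Big].
$$

If $\xi$ has independent random signs as its entries, this gives

$$
D=\tfrac12\,\mathbb E_\xi\Big[h^{7/8}\,\partial^2_{(\xi,-\Gamma\xi)}+\tfrac14h^{9/8}\,\partial^2_{(0,\xi)}\Big], \tag{3.2}
$$

where $\partial_\zeta$ is the derivative along the phase-space vector $\zeta$.

## 4 Early time dynamics

### 4.1 Linear regime

Let $S(r)$ be the flow of $\ddot y=\Delta y+y$. We measure vectors with

$$
|\zeta|_n=\sup_xw(x)^n|\zeta_x|,\qquad w(x)=e^{-{\rm dist}(x,X)/\sqrt T},\qquad \sum_xw(x)\le CT^{3/2}.
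$$

**Lemma 1.** *For fixed $n\ge0$ and $0\le r\le2T$,*

$$
|S(r)\zeta|_0\le Ce^{2r}|\zeta|_0,\qquad |S(r)\zeta|_n\le T^3e^r|\zeta|_n,\qquad |S(r)(\xi,-\Gamma\xi)|_0\le Ce^{3r/4}|\xi|_0 .
$$

*Proof.* The entries of $S(r)$ are the multipliers $\cosh\gamma r$, $\sinh(\gamma r)/\gamma$ and $\gamma\sinh\gamma r$. They are entire and periodic in $k$. Shift $k_1$ by $\pm i\kappa$ with $0<\kappa\le1$. The imaginary part $b$ of $\frac2a\sin\frac{ak_1}{2}$ then satisfies $|b|\le C\kappa$. Since $2({\rm Re}\,\gamma)^2=|\gamma^2|+{\rm Re}\,\gamma^2$ is subadditive in $\gamma^2$, we have $({\rm Re}\,\gamma)^2\le1+b^2$.

Shifting along the largest coordinate of $x$ therefore bounds the infinite-lattice kernel by

$$
C(1+r)\,e^{(1+C\kappa^2)r-\kappa|x|/\sqrt3}.
$$

The periodic kernel is the sum of its images. A small fixed $\kappa$ gives the first claim. The choice $\kappa=\sqrt3(n+1)/\sqrt T$ gives the second, with prefactor $CT^{5/2}\le T^3$.

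For the third claim the multipliers are $\cosh\gamma r-\Gamma\sinh(\gamma r)/\gamma$ and its time derivative. The former equals $e^{-\gamma r}$ where $\hat k^2\le\frac12$, and elsewhere $|{\rm Re}\,\gamma|\le1/\sqrt2<3/4$. Four integrations by parts in $k$ bound the kernel by $C(1+|x|)^{-4}e^{3r/4}$. ∎

### 4.2 The size of the field

We next bound the interacting field. Define

$$
\theta(s)=e^{-\frac34(T-s)_+},\qquad
M(s)=\begin{cases}T^5\theta(s),&s\le T_1,\\ C_*R^{3/4},&s>T_1.\end{cases}
$$

**Lemma 2.** *Let $m=\lceil T^2\rceil$. For a suitable constant $C_*$ and all $s\le t$,*

$$
\|u_x\|_{L^m}\le\tfrac12M(s),\qquad \|z_x\|_{L^m}\le\tfrac12T ,
$$

*both under $Q_s$ and in the classical ensemble. In the latter, also $\|u_x\|_{L^m}\le T^4e^{s-T}$.*

The proof is in appendix A. By Markov's inequality, the events $|u_x|\ge M(s)$ and $|z_x|\ge T$ have probability at most $2^{-m}=O(h^\infty)$. By Hölder's inequality, their contribution remains $O(h^\infty)$ after multiplication by a fixed polynomial and by any power of $1/h$.

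### 4.3 The classical regime

**Theorem 1.** *For every box size $L$ and all $0\le t\le T+\sqrt T$,*

$$
\big|\langle A\rangle_{\rm q}-\langle A\rangle_{\rm cl}\big|\le h\,\Xi^C=\lambda^{1-o(1)} .
$$

We prepare the proof by cutting off large fields. Let $\chi$ be smooth, equal to one on the unit ball and zero outside radius two. Define $\mathcal L_s$ and $\mathcal V_s$ by multiplying $f(u_x)$ in $\mathcal L_{\rm cl}$, and $u_x$ in $\mathcal V$, by $\chi(u_x/M(s))$. Let $\varphi_{r,s}$ be the flow of this cut-off classical equation from time $s$ to time $r$. Put $\tilde A=A\prod_{x\in X}\chi(z_x/T)$. The cut-offs enter only test functions, and the quantum evolution is unchanged.

A perturbation made at time $s$ is measured by its subsequent linear growth,

$$
\|\zeta\|_{s,n}=\sup_{s\le r\le\max(s,T)}\frac{|S(r-s)\zeta|_n}{\theta(r)} .
$$

Lemma 1 gives

$$
\frac{|\zeta|_n}{\theta(s)}\le\|\zeta\|_{s,n}\le T^3e^{(T-s)_+}|\zeta|_n,\qquad \|(\xi,-\Gamma\xi)\|_{s,n}\le Ch^{-3/8}|\xi|_0 . \tag{4.1}
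$$

We say that a function $g$ has *size $\beta$ at time $s$* if, for each fixed $j,n\ge0$,

$$
\sup_z|\partial_{\zeta_1}\cdots\partial_{\zeta_j}g|\le\Xi^{C(j,n)}\,\beta\prod_i\|\zeta_i\|_{s,n}.
$$

For example, $\tilde A$ has size $1$ at time $t$.

**Lemma 3.** *Let $g$ have size $\beta$ at time $r\le t$. Then*

1. *$g\circ\varphi_{r,s}$ has size $\beta$ at any time $s\le r$;*
2. *$h^2\mathcal V_rg$ has size $h^{7/8}\beta$ at time $r$;*
3. *$Dg$ has size $h^{1/8}\beta$ at time $r$.*

The proof is in appendix B. The third property is the purpose of the squeezing: it lets us undo the smoothing to any accuracy with finitely many derivatives.

*Proof of Theorem 1.* Define

$$
B_s=\tilde A\circ\varphi_{t,s},\qquad B'_s=h^2\int_s^t(\mathcal V_rB_r)\circ\varphi_{r,s}\,dr,\qquad g_s=B_s+B'_s .
$$

By Lemma 3, $B_s$ has size $1$ and $B'_s$ has size $h^{7/8}$. Moreover $g_t=\tilde A$ and $(\partial_s+\mathcal L_s)g_s=-h^2\mathcal V_sB_s$. Hence

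$$
(\partial_s+\mathcal L)g_s=h^2\mathcal V_sB'_s+\mathcal T_sg_s,\qquad \mathcal T_s=\mathcal L-\mathcal L_s-h^2\mathcal V_s . \tag{4.2}
$$

Each term of $\mathcal T_s$ contains a derivative $\partial_{p_x}$ and has a coefficient supported in $|u_x|\ge M(s)$.

Let $J=34+\deg A$ and $P=\sum_{j\le J}(-D)^j/j!$. Split $\mathcal K=\sum_{i=0}^3\mathcal K_i$ according to the degree in $\Sigma$. The identity $\mathcal Ke^{-D}=e^{-D}\mathcal L$ holds degree by degree, so

$$
(\partial_s+\mathcal K)Pg_s=P(\partial_s+\mathcal L)g_s+\sum_{j\le J<i+j}\mathcal K_i\frac{(-D)^j}{j!}g_s . \tag{4.3}
$$

We average this with the probability density $Q_s$. There are three contributions.

* The function $Ph^2\mathcal V_sB'_s$ is bounded by $\Xi^Ch^{7/4}$, by Lemma 3.
* By the Leibniz rule and (4.1), $P\mathcal T_sg_s$ is a sum over $x$ of terms bounded by $h^{-C}w(x)(1+|u_x|)^3$ and supported in $|u_x|\ge M(s)$. Its average is $O(h^\infty)$ by Lemma 2.
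* In the last sum of (4.3) we have $i\ge1$ and $j\ge J-2$. Each term of $\mathcal K_i$ is a sum over $x$ of a polynomial in $u_x$ times at most four derivatives. One derivative is at the site $x$ and supplies a factor $w(x)$. The others are along vectors with bounded $|\cdot|_0$ norm. Each derivative costs at most $\Xi^Ch^{-1/2}$, so the average is at most $\Xi^Ch^{-2+(J-2)/8}\le\Xi^Ch^2$.

Integrating (3.1) over $s$ now gives

$$
\int Pg_t\,Q_t=\int Pg_0\,Q_0+O(\Xi^Ch^{7/4}).
$$

On the left, $\tilde A$ may be replaced by $A$ with error $O(h^\infty)$. Since $e^DPA=A$, the result is $\langle A\rangle_{\rm q}$. On the right we use

$$
e^DP=1-\int_0^1d\varsigma\,\frac{\varsigma^J}{J!}\,e^{\varsigma D}(-D)^{J+1}.
$$

The operator $e^{\varsigma D}$ is an average and $W_0$ is positive. The right side is therefore $\int g_0W_0+O(\Xi^Ch^{7/4})$.

In the classical ensemble at time $s$, the same tail estimate gives

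$$
\frac d{ds}\langle g_s\rangle_{\rm cl}=-h^2\langle\mathcal V_sB_s\rangle_{\rm cl}+O(h^\infty).
$$

Integrating this and subtracting, we obtain

$$
\langle A\rangle_{\rm q}-\langle A\rangle_{\rm cl}=h^2\int_0^t\langle\mathcal V_sB_s\rangle_{\rm cl}\,ds+O(\Xi^Ch^{7/4}). \tag{4.4}
$$

The integral is the single insertion of the quantum vertex known from [10], now with a controlled remainder. By (4.1),

$$
|\partial_{p_x}^3B_s|\le\Xi^Ce^{3(T-s)_+}w(x). \tag{4.5}
$$

Combining this with the classical bound $T^4e^{s-T}$ on $u_x$ yields

$$
h^2|\langle\mathcal V_sB_s\rangle_{\rm cl}|\le h\,\Xi^Ce^{-2\min(s,T)} , \tag{4.6}
$$

and the theorem follows. ∎

Equation (4.6) shows that the bound is dominated by early times, when occupation numbers are still small. The subsequent amplification turns $h^2$ into $h$.

Theorem 1 also quantifies the classical momentum range. The errors in $F_k$ and $\Pi_k$ are at most $(L/a)^3\Xi^C$. In a box whose side is bounded by a power of $T$, every mode with $F_k,\Pi_k\ge\lambda^{-\delta}$, for a fixed $\delta>0$, is reproduced with relative error at most $\lambda^{\delta-o(1)}$.

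## 5 Non-linear dynamics

### 5.1 The roll-off

From here on, unless stated otherwise, $T\le L\le T^K$ for an arbitrary fixed $K>1$. Define $t_*$ as the large root of

$$
e^{2t_*}=\frac{24}{\lambda}(4\pi t_*)^{3/2},\qquad t_*=T+\tfrac34\ln T+O(1).
$$

We take $t=t_*+\tau$ with $\tau$ in a fixed bounded interval, which lies well inside the range of Theorem 1. Put $\ell=(\ln T)^2$. Then $\Xi^Ce^{-\ell}$ is smaller than every power of $1/T$.

Let

$$
\Phi(y)=\frac{y}{1+y\cdot y/8}.
$$

Direct differentiation shows that $\Phi(y_0e^r)$ solves $\ddot U=U-f(U)$. Equivalently,

$$
\Phi'(y)y+\Phi''(y)[y,y]=\Phi-f(\Phi). \tag{5.1}
$$

For a polynomial $A(u_0,p_0)$ at one site and a standard Gaussian vector $\eta\in\mathbb R^N$, define

$$
\Psi(y)=A\big(\Phi(y),\Phi'(y)y\big),\qquad \mathcal A(\tau)=\mathbb E\,\Psi\big(e^\tau\eta/\sqrt N\big).
$$

**Theorem 2.** *Under these assumptions,*

$$
\langle A\rangle_{\rm q}=\mathcal A(\tau)+O(\ell^C/T), \tag{5.2}
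$$

$$
\langle A\rangle_{\rm q}-\langle A\rangle_{\rm cl}=\frac{\lambda}{96N(2\pi t_*)^{3/2}}\Big[\mathcal A''(\tau)-2\mathcal A'(\tau)+O(\ell^CT^{-1/4})\Big]. \tag{5.3}
$$

Let $y$ be the linear solution with the same random initial data as $u$. Its response kernel $G_r(x)$ and its covariance per component $\mathcal C(x;s,r)$ have the multipliers

$$
\frac{\sinh\gamma r}{\gamma},\qquad \frac h{2\omega}\Big[\cosh\gamma s\cosh\gamma r+\frac{\omega^2}{\gamma^2}\sinh\gamma s\sinh\gamma r\Big].
$$

We have $\gamma=1-k^2/2+O(k^4)$ near $k=0$, and ${\rm Re}\,\gamma<1$ elsewhere. For $T/4\le r\le2T$ and $0\le s\le r$, Laplace's method gives, uniformly in $x$,

$$
G_r(x)=\tfrac12a^3e^r\big[q_r(x)+O(T^{-5/2})\big],\qquad
\mathcal C(x;s,r)=\tfrac14ha^3e^{r+s}\big[q_{r+s}(x)+O(T^{-5/2})\big]. \tag{5.4}
$$

Here $q_r(x)=(2\pi r)^{-3/2}e^{-x^2/2r}$, and periodic images are exponentially small since $L\ge T$. In the same estimates, a lattice gradient gains a factor $T^{-1/2}$ and the operator $\partial_r-1$ gains $T^{-1}$. In particular, each component of $y(t)$ has variance

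$$
\sigma^2=\tfrac14ha^3e^{2t}(4\pi t)^{-3/2}\big(1+O(T^{-1})\big)=\frac{e^{2\tau}}N\big(1+O(T^{-1})\big).
$$

Put $\theta_*(r)=e^{\frac34(r-t_*)}$, and let $\Omega$ be the event that

$$
|y|+\sqrt T\,|\nabla y|+T|\dot y-y|\le\ell\,\theta_*(r)\qquad\text{at all sites and all }r\le t. \tag{5.5}
$$

The three Gaussian fields on the left, and their time derivatives, have standard deviation at most $C\theta_*$. For $r\ge T/4$ this is the Laplace estimate, and for earlier times the crude bound $CT\sqrt h\,e^r$ suffices. On a unit time interval we have $\sup|g|\le\int(|g|+|\dot g|)$. A union bound over sites and intervals therefore gives $\mathbb P(\Omega^c)\le T^Ce^{-c\ell^2}$.

We will also need the response to a change of momentum. At a time $s\le T/2$, add $\zeta\in\mathbb C^N$ to the momentum at a site $x$, with

$$
|\zeta|\le\varrho_s=c\,T^{3/2}e^{s-t}.
$$

Call the resulting non-linear and linear solutions $u^\zeta$ and $y^\zeta$.

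**Lemma 4.** *For $c$ small enough, on $\Omega$ the solution $u^\zeta$ exists up to time $t$ and is holomorphic in $\zeta$. With $U=\Phi(y^\zeta)$,*

$$
|u^\zeta-U|_0+|\dot u^\zeta-\dot U|_0\le\ell^CT^{-1}e^{2(r-t_*)},\qquad 0\le r\le t .
$$

*Proof.* For $r>s$ we have $y^\zeta=y+G_{r-s}(\cdot-x)\zeta$. Apply the Laplace estimates when $r\ge3T/4$, and Lemma 1 when $r<3T/4$. They show that $|{\rm Im}\,y^\zeta|\le1$ for small $c$, and that $y^\zeta$ satisfies (5.5) with $2\ell$ in place of $\ell$.

In the strip $|{\rm Im}\,y|\le1$, the functions $\Phi$ and $\Phi'(y)y$ are holomorphic and bounded together with their derivatives. There also $|\Phi-y|\le C|y|^3$, $|\Phi'-1|\le C|y|^2$ and $|\Phi''|\le C|y|$. Writing $y$ for $y^\zeta$ and using (5.1),

$$
\ddot U-\Delta U-U+f(U)=\Phi''[\dot y,\dot y]-\Phi''[y,y]+\Phi'\Delta y-\Delta\Phi(y)=O(\ell^3\theta_*^3/T).
$$

Let $\varepsilon=(u^\zeta-U,\dot u^\zeta-\dot U)$. Its initial value is $O(\ell^3\theta_*(0)^3)$, and its jump at time $s$ is $O(\ell^3\theta_*(s)^3)$. As long as $|\varepsilon|_0\le\min(1,\theta_*)$, Duhamel's formula and the first bound of Lemma 1 give

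$$
|\varepsilon(r)|_0\le\frac{C\ell^3}Te^{2(r-t_*)}+C\int_0^re^{2(r-r')}\min(1,\ell\theta_*)^2\,|\varepsilon(r')|_0\,dr' .
$$

Here we used that $\theta_*^3$ grows at the rate $9/4>2$, and that $s\le T/2$. Since $\int_0^t\min(1,\ell\theta_*)^2\,dr\le C\ln\ell$, Gronwall's inequality gives the stated bound. That bound is much smaller than $\min(1,\theta_*)$, so the argument continues up to time $t$. Holomorphy is the usual analytic dependence of an ordinary differential equation on its data. ∎

*Proof of (5.2).* Take $\zeta=0$. On $\Omega$, Lemma 4 and (5.5) give $A=\Psi(y_0(t))+O(\ell^C/T)$. The event $\Omega^c$ contributes negligibly by Lemma 2. Inserting the variance $\sigma^2$ gives (5.2) for $\langle A\rangle_{\rm cl}$, and Theorem 1 transfers it to $\langle A\rangle_{\rm q}$. ∎

For the local correlator this means that $\langle|\phi|^2\rangle_{\rm q}/v^2$ tends to

$$
\mathcal F_N(\tau)=\mathbb E\,\frac{e^{2\tau}|\eta|^2/N}{\big(1+e^{2\tau}|\eta|^2/8N\big)^2}.
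$$

At $N=\infty$ this is $2\,{\rm sech}^2(\tau-\frac12\ln8)$, with maximum $2$. At $N=4$, with $b=16e^{-2\tau}$ and $E_1$ the exponential integral,

$$
\mathcal F_4=8b\,\big[1+b-b(b+2)e^bE_1(b)\big],
$$

whose maximum is about $1.76$. The overshoot is smaller at finite $N$ because different sites roll off at different times.

The ratio to the free-field result is $e^{-2\tau}\mathcal F_N(\tau)$, which decreases from one to zero. The 20 percent criterion of [2] is therefore met at $\frac12\ln\lambda^{-1}+\frac34\ln\ln\lambda^{-1}+O(1)$, in line with the linear estimate [17]. The slope $1.00$ in $\ln\lambda^{-1}$ fitted in [2] does not persist to weak coupling.

### 5.2 The leading quantum correction

*Proof of (5.3).* We evaluate (4.4). By (4.6), times $s>T/2$ contribute at most $\Xi^Ch^{3/2}$. By (4.5) and Lemma 2, the sites $|x|>\ell\sqrt T$ and the event $\Omega^c$ contribute less than $h$ times any power of $1/T$.

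On $\Omega$, Lemma 4 gives $|u^\zeta|\le C\min(1,\ell\theta_*)$ and $|\dot u^\zeta|\le C$, so all cut-offs are inactive for real $\zeta$. As a function of the momentum shift, $B_s$ is thus the restriction of a holomorphic function that equals

$$
\Psi\big(y_0(t)+G_{t-s}(x)\zeta\big)+O(\ell^C/T)\qquad\text{for }|\zeta|\le\varrho_s .
$$

Cauchy's estimate gives

$$
\partial^3_{p_x}B_s=G_{t-s}(x)^3\,\Psi'''(y_0(t))+O\big(\ell^CT^{-11/2}e^{3(t-s)}\big). \tag{5.6}
$$

Also $\|y_x(s)\|_{L^2}\le C\sqrt h\,e^s$, and on $\Omega$ the difference $u_x(s)-y_x(s)$ is at most $\ell^Ch^{1/4}\sqrt h\,e^s$. We may therefore replace $u_x(s)$ by $y_x(s)$.

There are $O(\ell^3T^{3/2})$ sites left in the sum, and $e^{3t}\le Ch^{-3/2}T^{9/4}$. The error term of (5.6) consequently contributes at most

$$
\ell^Ch^{5/2}e^{3t}\,T^{-4}\int_0^\infty e^{-2s}ds=O(h\,\ell^CT^{-7/4}).
$$

In the main term we restore $\Omega^c$ and integrate by parts in the Gaussian measure. This gives

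$$
\frac{h^2}4\int_0^{T/2}ds\sum_{|x|\le\ell\sqrt T}\mathcal C(x;s,t)\,G_{t-s}(x)^3\;\mathbb E\big[(\partial_y^2)^2\Psi\big].
$$

Insert (5.4) and use

$$
a^3\sum_xq_{t+s}\,q_{t-s}^3=\tfrac18(2\pi t)^{-9/2}\big[1+O((1+s)/T)\big],\qquad\int_0^\infty e^{-2s}ds=\tfrac12 .
$$

Up to a relative error $O(\ell^3/T)$, the coefficient of the expectation value is

$$
\frac{(ha^3)^3e^{4t}}{2048\,(2\pi t)^{9/2}}\simeq\frac{ha^3}{16(2\pi t)^{3/2}}\,\sigma^4 .
$$

Finally $ha^3=\lambda/6N$. The heat equation for Gaussian averages gives

$$
\sigma^4\,\mathbb E[(\partial_y^2)^2\Psi]=4\sigma^4\partial_{\sigma^2}^2\,\mathbb E\Psi=\mathcal A''-2\mathcal A'+O(1/T).
$$

This proves (5.3). ∎

For $A=|u_0|^2$ we have

$$
\mathcal F_N''-2\mathcal F_N'=-\frac{2(N+2)}Ne^{4\tau}+O(e^{6\tau})\qquad(\tau\to-\infty),
$$

which does not vanish identically. The power of $\lambda$ in Theorem 1 therefore cannot be improved.

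For $N=4$ and $\lambda=6$, as used in [2], one has $t_*\simeq3.5$, and the prefactor in (5.3) is about $1.5\times10^{-4}$. This is an extrapolation outside the proven regime, but it is consistent with the close agreement reported there.

### 5.3 The maximum occupation number

Let $\psi_j(\eta)\propto\eta\,L_j^{(N/2)}(|\eta|^2/2)$, where $L_j^{(N/2)}$ is a Laguerre polynomial, normalised by $\mathbb E|\psi_j|^2=1$. Define

$$
\alpha_j(\tau)=\mathbb E\big[\psi_j\cdot\Phi(e^\tau\eta/\sqrt N)\big],\qquad
\mathcal S[\alpha](\kappa)=\sum_{j\ge0}\frac{\alpha_j^2\,e^{-\kappa^2/(2j+1)}}{(2j+1)^{3/2}},\qquad
\nu(\kappa,\tau)=\sqrt{\mathcal S[\alpha]\,\mathcal S[\partial_\tau\alpha]} .
$$

**Theorem 3.** *(a) For every $L$ and all times $t\ge0$, with no upper limit,*

$$
n_{\rm tot}\le\frac8{\sqrt3\,\lambda}+C .
$$

*(b) Under the assumptions of Theorem 2, as $\lambda\to0$,*

$$
\frac\lambda{L^3}\sum_k\Big|n_k-\frac6\lambda(4\pi t_*)^{3/2}\,\nu(k\sqrt{t_*},\tau)\Big|\to0,\qquad
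\lambda n_{\rm tot}\to\frac6{\pi^{3/2}}\int d^3\kappa\,\nu(\kappa,\tau).
$$

*(c) The last limit is strictly below $8/\sqrt3$ at finite $N$. Its supremum over $\tau$ tends to $8/\sqrt3$ as $N\to\infty$.*

*Proof.* (a) Write $\mathsf u=\langle|u_0|^2\rangle_{\rm q}$ and $\mathsf p=\langle|p_0|^2\rangle_{\rm q}$. Cauchy–Schwarz gives $n_{\rm tot}\le(6/\lambda)\sqrt{\mathsf{up}}$. The energy per site is conserved and equals $\frac14+O(h)$. Dropping the gradient term and using $\langle|u_0|^4\rangle_{\rm q}\ge\mathsf u^2$, we find $\mathsf p\le\mathsf u-\frac12\mathsf u^2+Ch$. Hence $\mathsf{up}\le\frac{16}{27}+Ch$, the maximum being at $\mathsf u\simeq\frac43$.

(b) Use the norm $\lambda L^{-3}\sum_k|\cdot|$ for spectra. By Theorem 1, the quantum and classical $F_k$ differ by $o(1)$ in this norm. By Lemma 4 and Parseval's identity, we may then replace $u$ by $\Phi(y)$, with $y$ rescaled to have variance exactly $e^{2\tau}/N$.

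The $\psi_j$ form a basis of the O(N)-equivariant vector fields, and their components are Hermite polynomials of degree $2j+1$. If $y_0$ and $y_x$ have correlation coefficient $c_x$, Mehler's formula gives

$$
\mathbb E[\Phi(y_0)\cdot\Phi(y_x)]=\sum_j\alpha_j^2\,c_x^{2j+1}.
$$

The normalised Fourier transform of $c_x$ is a probability distribution on the momenta. By Laplace's method it is close in $\ell^1$ to $L^{-3}(4\pi t_*)^{3/2}e^{-k^2t_*}$. The transform of $c_x^{2j+1}$ is its $(2j+1)$-fold convolution, and is close to the same Gaussian with $t_*/(2j+1)$ in place of $t_*$. Since $\sum_j\alpha_j^2<\infty$, dominated convergence shows that $F_k$ approaches $(6/\lambda)(4\pi t_*)^{3/2}\mathcal S[\alpha](k\sqrt{t_*})$ in norm.

The same argument applies to $\Pi_k$, with $\Phi'(y)y$ in place of $\Phi$ and $\partial_\tau\alpha$ in place of $\alpha$. The geometric mean converges too, by Cauchy–Schwarz and $|\sqrt F-\sqrt{F'}|^2\le|F-F'|$. The momentum sum becomes an integral because $L/\sqrt{t_*}\to\infty$.

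(c) Along the limiting orbits $|p|^2=|u|^2-\frac12|u|^4$. At finite $N$, $|u|^2$ has positive variance, so the inequality used in (a) is strict. For the lower bound, keeping only $j=0$ shows that the limit is at least $6|\alpha_0\partial_\tau\alpha_0|$. As $N\to\infty$, $\alpha_0$ and its derivative converge to $e^\tau/(1+e^{2\tau}/8)$ and its derivative. Where $\alpha_0^2=\frac43$, the lower bound tends to $8/\sqrt3$. ∎

Thus $1/\lambda$ is the correct scaling for the total particle number. The occupation numbers that carry it are larger, of order $(\ln\lambda^{-1})^{3/2}/\lambda$, and lie in a band $k\sim t_*^{-1/2}$ much narrower than the unstable one. Part (c) is the weak-coupling counterpart of the observation in [2] that LO dynamics overshoots the occupation numbers.

## 6 Conclusion

We have compared the classical approximation with the exact quantum evolution of a tachyonic transition. Its error is at most $\lambda^{1-o(1)}$ for every $N$ and every volume, up to a time $\sqrt T$ beyond the Ehrenfest time. In a large box the error during the roll-off is given by (5.3), which shows that the power is sharp. The roll-off and the particle spectrum follow from one non-linear function of a Gaussian field.

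The results are asymptotic in $\lambda$, and we have not evaluated the constants in the error terms. They therefore do not certify simulations at $\lambda\sim1$. The corrections to the closed forms of section 5 are only logarithmically small. We have assumed an instantaneous quench, no cosmological expansion and a fixed lattice spacing. The last restriction matters, since the classical approximation with vacuum fluctuations is not renormalisable [23]. Apart from Theorem 3(a), we have not addressed the later stages of kinetic and chemical equilibration, where [2] finds that classical dynamics fails.

## A Moments of the local energy

We prove Lemma 2. First use the isotropic smoothing $\Sigma=h/2$, with density $Q^0$ and generator $\mathcal K^0$. Let $\epsilon_x$ be either $e_x$ or

$$
e_x^+=e_x+|u_x|^2-\tfrac14 ,
$$

whose potential part is $\frac12|u_x|^2+\frac14|u_x|^4$. For a site $x_0$, a length $l\ge1$ and a constant $E_0>0$, define

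$$
E=E_0+\sum_x\varpi_x\epsilon_x,\qquad\varpi_x=e^{-|x-x_0|/l},\qquad Z=1+E_0^{-1}\sum_x\varpi_x .
$$

**Classical growth.** We have

$$
\mathcal L_{\rm cl}e_x=\frac1{2a^2}\sum_{x'\sim x}(u_{x'}-u_x)\cdot(p_{x'}+p_x).
$$

The summand is antisymmetric in $x,x'$ and bounded by $C(\epsilon_x+\epsilon_{x'})$. For $e_x^+$ there is an additional term $2u_x\cdot p_x\le2e_x^+$. Summation by parts gives

$$
\mathcal L_{\rm cl}E\le(\Lambda+C/l)E,
$$

with $\Lambda=0$ for $e_x$ and $\Lambda=2$ for $e_x^+$.

**Quantum terms.** Suppressing indices, $\mathcal K^0-\mathcal L_{\rm cl}$ is a sum over sites of terms of the types

$$
hu\partial_p,\quad h\partial_u\partial_p,\quad hu^2\partial_u\partial_p,\quad h^2\partial_u\partial_p,\quad h^2u\partial_u^2\partial_p,\quad h^2u\partial_p^3,\quad h^3\partial_u^3\partial_p,\quad h^3\partial_u\partial_p^3 .
$$

Only the second type involves neighbouring sites. Put $b_x=1+|u_x|$, $d_x=\sqrt{\varpi_x/E}$ and $\delta_x=b_x^2d_x$, so that $\sum_x\delta_x^2\le CZ$. Mixed $u,p$ derivatives of $E$ vanish, and

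$$
|\partial_{p_x}^jE|\le Cd_x^jE\ \ (j\le3),\qquad|\partial_{u_x}^jE|\le C(b_xd_x)^jE\ \ (j\le2),\qquad|\partial_{u_x}^3E|\le Cb_xd_x^2E .
$$

A term with $j\ge2$ derivatives, acting on $E^m$, is thus bounded by $Ch^{j-1}m^j(\delta_x^2+\delta_x^j)E^m$. For neighbouring sites the bound is $Chm^2\delta_x\delta_{x'}E^m$. The first-order terms sum to at most $ChmZE^m$. If $hm^2Z\le C$, the total is at most $CE^m$. By positivity of $Q^0$,

$$
\frac d{ds}\|E\|_{L^m}\le\Big(\Lambda+\frac Cl+\frac Cm\Big)\|E\|_{L^m}. \tag{A.1}
$$

The same inequality holds in the classical ensemble.

**First stage.** Choose $\epsilon_x=e_x^+$, $l=T$ and $E_0=hT^7$. Then $hm^2Z\le C$. Gaussian moments give $\|e_x^+\|_{L^m}\le Chm$ initially, so $\|E(0)\|_{L^m}\le ChT^7$. For $s\le2T$, (A.1) yields

$$
\|e_x^+\|_{L^m}\le CT^7e^{2(s-T)},\qquad\|z_x\|_{L^m}\le CT^{7/2}e^{s-T}.
$$

In particular $\|e_x\|_{L^m}\le C$ at time $T_1$.

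**Second stage.** Restart at $T_1$ with $\epsilon_x=e_x$, $l=R$ and $E_0=R^3$. Now $Z\le C$ and $\|E(T_1)\|_{L^m}\le CR^3$. The remaining time is at most $R$, so this bound persists up to a constant factor. Hence

$$
\|u_x\|_{L^m}\le CR^{3/4},\qquad\|p_x\|_{L^m}\le CR^{3/2}\le CT^{3/4}.
$$

**Change of smoothing.** Under either $Q^0$ or $Q$, the marginal of $u_x$ is its quantum probability distribution convolved with a centred Gaussian. The same holds for $p_x$. By Jensen's inequality, removing the $Q^0$ noise does not increase the $L^m$ norm. Adding the $Q$ noise increases it by at most $C\sqrt m\,h^{7/16}$, which is much smaller than $\theta(s)\ge h^{3/8}$. This proves the lemma. ∎

## B Derivatives of the classical flow

We prove the three parts of Lemma 3.

**Part 1.** Normalise $\|\zeta_i\|_{s,n}=1$. For a non-empty index set $I$, let $z_I(r)=(u_I,p_I)$ be the derivative of $\varphi_{r,s}$ along the $\zeta_i$ with $i\in I$. We claim that

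$$
\|z_I(r)\|_{r,|I|n}\le\Xi^C . \tag{B.1}
$$

For a derivative of order $j$, part 1 then follows from the chain rule, using the bounds on $g$ with weight exponent $jn$ and the fact that the norms decrease with this exponent.

Let $f_r$ denote the cut-off force. Duhamel's formula reads

$$
z_I(r)=S(r-s)\zeta_I-\int_s^rS(r-r')\Big(0,\sum f_{r'}^{(i)}(u)[u_{I_1},\dots,u_{I_i}]\Big)dr' .
$$

The sum is over partitions of $I$, and $\zeta_I=0$ unless $I$ has one element. Everywhere in phase space, $|f_r^{(i)}|\le CM(r)^{3-i}$.

For $r\le T_1$, let $Y_I=\sup_r|z_I(r)|_{|I|n}/\theta(r)$. We have $M^{3-i}\theta^i\le T^{10}\theta^3$, and $\theta^3$ grows at the rate $9/4>1$. By Lemma 1, the integral is bounded in $|\cdot|_{|I|n}$ by

$$
CT^{13}\theta(r)^3\Big(Y_I+\sum_{i\ge2}Y_{I_1}\cdots Y_{I_i}\Big).
$$

Since $\theta(r)^2\le T^{-15}$, the term $Y_I$ can be absorbed on the left. Induction on $|I|$ gives $Y_I\le C$.

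By (4.1), the integral then has $\|\cdot\|_{r,|I|n}$ norm at most $CT^{16}e^{T-r}\theta(r)^3\le CT^{16}$. The term $S(r-s)\zeta_I$ has norm at most one by definition. This proves (B.1) for $r\le T_1$.

From time $\max(s,T_1)$ onwards, $M=C_*R^{3/4}$ is constant. In the norm $M|u_I|_{|I|n}+|p_I|_{|I|n}$, the linearised flow grows at a rate at most $CM$. The remaining time is at most $R$, so the amplification is at most $e^{CMR}\le\Xi^C$. The source terms are products of lower derivatives with coefficients at most $CM^2$, and induction again gives $|z_I|_{|I|n}\le\Xi^C$. Finally, (4.1) gives $\|\cdot\|_{r,|I|n}\le T^{13}|\cdot|_{|I|n}$ for $r\ge T_1$. This completes (B.1).

**Part 2.** Differentiate $\mathcal V_rg$ along $j$ vectors with $\|\zeta_i\|_{r,n}=1$. The $i$-th derivative of $\chi(u/M)u$ is at most $CM^{1-i}$. Each vector acting on it satisfies $|\zeta_x|\le\theta(r)w(x)^{-n}$. Since $\theta\le M\le\Xi^C\theta$, the differentiated coefficient is at most $\Xi^C\theta(r)w(x)^{-jn}$.

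Apply the bound on $g$ with weight exponent $jn+1$. Each of the three derivatives $\partial_{p_x}$ costs $T^3e^{(T-r)_+}w(x)^{jn+1}$. The sum over $x$ is therefore controlled by $\sum_xw(x)$, and the size is multiplied by

$$
h^2\theta(r)\,e^{3(T-r)_+}\le h^2e^{9T/4}=h^{7/8}.
$$

**Part 3.** By (3.2) and (4.1), the two terms of $D$ multiply the size by $h^{7/8}h^{-3/4}$ and by $h^{9/8}h^{-1}$. Both equal $h^{1/8}$. ∎
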